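\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{bm}
\newcommand{\eps}{\epsilon}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bze}{\bm{\zeta}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cE}{{\cal E}}
\begin{document}

\title{Nonextensive transport coefficients from the full collision integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the thermal conductivity ($K_q$) and viscosity ($\eta_q$) of a dilute gas with the $q$-nonextensive velocity distribution, keeping the full collision integral in place of a relaxation time. For Maxwell molecules the linearized operator is diagonalized on both sides of $q=1$, and the coefficients are found exactly. If the pair distribution has the correct one-particle marginal, they are rational in $q$ and Eucken's ratio is $5/(9-7q)$. Noble gas data then require $|q-1|<0.003$. For general cross sections we prove upper and lower bounds. With the $q$-product collision term, from Maxwell molecules to hard spheres, both coefficients are finite exactly for $1/3<q<7/5$, so the relaxation-time pole of $K_q$ at $q=9/7$ is absent.
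\end{abstract}

\maketitle

\section{Introduction}

Power-law velocity distributions are widely used for gases and plasmas with persistent correlations, and the entropy of Tsallis \cite{T88} gives them a statistical basis. In kinetic theory the local Maxwellian is replaced by \cite{SPL98}
\begin{equation}\label{f0}
f_0=B_q\left[1-(1-q)\frac{m({\bf v}-{\bf u})^2}{2k_BT}\right]^{1/(1-q)},
\end{equation}
where ${\bf u}$ is the flow velocity and $B_q\propto nT^{-3/2}$ normalizes $f_0$ to the density $n$. Lima, Silva and Plastino \cite{LSP01} obtained this form from an $H$-theorem for the equation
\begin{equation}\label{Beq}
\frac{\partial f}{\partial t}+{\bf v}\cdot\frac{\partial f}{\partial{\bf r}}
+\frac{\bf F}{m}\cdot\frac{\partial f}{\partial{\bf v}}=C_q(f),
\end{equation}
in which the distribution of colliding pairs does not factorize.

Bezerra, Silva and Lima \cite{BSL} replaced $C_q$ by the relaxation-time (BGK) term $-(f-f_0)/\tau$ and found
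\begin{equation}\label{BGK}
K_q=\frac{10\,n\tau k_B^2T}{m(7-5q)(9-7q)},\qquad
\eta_q=\frac{2\,n\tau k_BT}{7-5q}.
\end{equation}
From the ratio of these coefficients they inferred $0.74\le q\le1$, and they left open the calculation with the full collisional term. The subject has since been extended to relativistic gases, magnetized plasmas and superstatistics \cite{BM1,BM2,OG,WD,Shim,Our}. These works use relaxation times, truncated expansions or numerical evaluation. We know of no exact solution with a binary collision integral for $q\ne1$.

In this paper we give such a solution. The pair distribution is not fixed by the $H$-theorem, so we treat a family which includes the usual $q$-product and the only choice whose marginal is $f_0$. For Maxwell molecules we diagonalize the linearized operator and obtain $K_q$ and $\eta_q$ exactly, in Eqs.~(\ref{Kex}) and (\ref{etaex}). For an arbitrary cross section we enclose them between the bounds (\ref{bounds}), and for power-law kernels up to hard spheres we determine when they are finite. We then repeat the comparison with experiment. The interval of Ref.~\cite{BSL} turns out to rest on a mismatch between two definitions of Eucken's ratio, and a much narrower one takes its place.

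\section{Nonextensive Transport Coefficients}

\subsection{The linearized collisional term}

We take $1/3<q<7/5$, the upper limit being the condition for a finite pressure. The case $q=1$ is understood as a limit. Let
\begin{equation}
\eps=1-q,\qquad p=\frac{q}{1-q},\qquad t_r=1+\frac{r\eps}{2}.
\end{equation}
Then $\eps(p+1)=1$, $t_5=(7-5q)/2$ and $t_7=(9-7q)/2$. Note that $p>1/2$ for $q<1$, while $p<-7/2$ for $q>1$. We use $\bxi=({\bf v}-{\bf u})/v_T$, with $v_T^2=2k_BT/m$, and $y=\xi^2$. For a colliding pair, ${\bf g}=\bxi-\bxi_1$, ${\bf G}=(\bxi+\bxi_1)/2$ and $E=y+y_1$. Powers of $1-\eps y$ and $1-\eps E$ are zero where the base is negative, and $(z)_\delta=\Gamma(z+\delta)/\Gamma(z)$.

The collisional term is
\begin{equation}\label{Cq}
C_q(f)=\int\cB\,[F(\psi'+\psi_1')-F(\psi+\psi_1)]\,d\omega\,d^3v_1,
\qquad \psi=\frac{(f/A)^\eps-1}{\eps}.
\end{equation}
Here $\cB(g,\theta)$ is the relative speed times the differential cross section, $\theta$ is the deflection angle, and primes denote values after the collision. As observed in Ref.~\cite{LSP01}, any increasing function $F$ gives an $H$-theorem. We call $F$ the closure. A reference density $A$ is needed on dimensional grounds, and we take $A=B_q$, evaluated with the local density and temperature of $f$. This introduces no new physical scale and gives $\psi=-y$ in equilibrium.

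We shall mostly consider the family
\begin{equation}\label{family}
F(-E)\propto(1-\eps E)^{p+h-1/2},\qquad
\int F(-E)\,d^3v_1=nf_0\,(1-\eps y)^h,\qquad 0\le h\le\tfrac32 .
\end{equation}
The second relation follows by rescaling ${\bf v}_1$, and it fixes the normalization. Two members are of special interest.

For $h=3/2$ one has $F(-E)=B_q^2(1-\eps E)^{1/\eps}$. This is the \emph{$q$-product}, the nonrelativistic counterpart of the term used in Refs.~\cite{Lav,BM1}.

For $h=0$ the pair distribution reduces to $nf_0$ when one velocity is integrated out. No other $F$ does so, because this requirement is an Abel equation of order $3/2$, whose solution is unique. We call $h=0$ the \emph{marginal closure}. For $q>1$ its equilibrium form is the two-particle kappa distribution \cite{LM}.

Let us write $f=f_0+B_q(1-\eps y)^p\phi$, so that $\psi=-y+\phi$ to first order, and define
\begin{equation}
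\mu=\frac{B_qv_T^3}{n}(1-\eps y)^p,\qquad W(E)=\frac{v_T^6}{n^2}F'(-E).
\end{equation}
Then $C_q=-(n/v_T^3)L\phi$ to first order, where
\begin{equation}\label{L}
L\phi=n\int\cB\,W\,\Delta\phi\,d\omega\,d^3\xi_1,\qquad
\Delta\phi=\phi+\phi_1-\phi'-\phi_1'.
\end{equation}
Differentiation of (\ref{family}) gives, with $\alpha=p+h$,
\begin{equation}\label{w}
W\propto(1-\eps E)^{\alpha-3/2},\qquad
w\equiv\int W\,d^3\xi_1=(1+h\eps)(1-\eps y)^h\mu .
\end{equation}
Integrating by parts, one finds that the integrals of $\mu y$, $\mu y^2$ and $\mu y^3$ over $\bxi$ are $3/2$, $15/(4t_5)$ and $105/(8t_5t_7)$, the last one for $q<9/7$. The pressure is $P=nk_BT/t_5$.

We now follow the Chapman--Enskog method \cite{CC}. Since $f_0^\eps$ is quadratic in ${\bf v}$, the left side of (\ref{Beq}), evaluated on $f_0$, is $\mu$ times a cubic polynomial. The Euler equations remove its components along $1$, $\bxi$ and $y$, leaving
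\begin{equation}\label{CE}
L\phi=\mu\left[v_T\Big(y-\frac{5}{2t_5}\Big)\bxi\cdot\nabla\ln\frac{B_q^\eps}{T}
-2\Big(\xi_i\xi_k-\frac y3\delta_{ik}\Big)\partial_iu_k\right],
\end{equation}
where $B_q^\eps/T\propto P^\eps T^{-t_5}$. By isotropy only two functions are needed,
\begin{equation}
\phi_K=\xi_x\Big(y-\frac5{2t_5}\Big),\qquad \phi_\eta=\xi_x\xi_y .
\end{equation}
For $a=K,\eta$, let $I_a=\int\mu\phi_a\,L^{-1}(\mu\phi_a)\,d^3\xi$. The heat flux and the stress then give
\begin{equation}\label{coef}
{\bf q}_e=-K_q\Big(\nabla T-\frac{\eps T}{t_5}\nabla\ln P\Big),\qquad
K_q=\frac{2nk_B^2T\,t_5}{m}I_K,\qquad \eta_q=4nk_BT\,I_\eta .
\end{equation}
The precise meaning of $I_a$ is given by the usual variational principle \cite{JSW},
\begin{equation}\label{var}
I_a=\sup_\phi\Big\{2\int\mu\phi_a\phi\,d^3\xi-Q(\phi)\Big\},\qquad
Q(\phi)=\frac n4\int\cB\,W(\Delta\phi)^2\,d\omega\,d^3\xi\,d^3\xi_1,
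\end{equation}
where $\phi$ is smooth with compact support. The value $I_a=\infty$ is allowed.

The BGK model amounts to $L\phi=\mu\phi/\tau$. It gives $I_a=\tau N_a$, where $N_a=\int\mu\phi_a^2\,d^3\xi$, that is,
\begin{equation}\label{N}
N_K=\frac{5}{4t_5^2t_7},\qquad N_\eta=\frac1{4t_5},
\end{equation}
and (\ref{coef}) then reproduces (\ref{BGK}). In the full theory the time scale is set by
\begin{equation}\label{nu}
\nu(g)=\frac{3n}{4}\int\cB\sin^2\theta\,d\omega,
\end{equation}
which we assume to be positive and finite.

\subsection{The spectrum for Maxwell molecules}

Let $\cB=b(\theta)$ be independent of $g$. For $q>1$ we also take $b$ integrable. Fix $\theta$, and put $c=\cos(\theta/2)$ and $s=\sin(\theta/2)$. If $\bm\sigma$ is the direction of the outgoing relative velocity, then $\bxi'={\bf G}+g\bm\sigma/2$.

For any vector ${\bf k}$, the azimuthal average of a function of $\hat{\bf k}\cdot\bm\sigma$ depends on $\hat{\bf k}$ and $\hat{\bf g}$ only through their scalar product. The two directions may therefore be exchanged, which gives Bobylev's identity \cite{Bob}
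\begin{equation}
\overline{e^{i{\bf k}\cdot\bxi'}}=\overline{e^{i{\bf k}^+\cdot\bxi}\,e^{i{\bf k}^-\cdot\bxi_1}} .
\end{equation}
Here $k^+=ck$, $k^-=sk$, and ${\bf k}^+$ runs over the cone of half-angle $\theta/2$ about ${\bf k}$.

Although $W$ does not factorize, it is isotropic in $\bxi_1$. After averaging over the direction of $\bxi_1$, the second exponential depends only on $sk\xi_1$, and the same exchange can be applied to the first. Hence, at fixed $\bxi$, the velocity $\bxi'$ is distributed as $c\tilde\bxi+s\bxi_1$, where $\tilde\bxi$ has the modulus of $\bxi$ and lies uniformly on the cone of half-angle $\theta/2$ about it. For $\bxi_1'$ the roles of $c$ and $s$ are reversed.

Now let $\phi=H_l(\bxi)u(y)$, with $H_l$ a solid harmonic of degree $l\ge1$. The term $\phi_1$ averages to zero, and the average over the cone multiplies a harmonic by the Legendre polynomial $P_l(c)$. We obtain
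\begin{equation}\label{red}
L\phi=nw\int b\,[\phi-P_l(c)T_c\phi-P_l(s)T_s\phi]\,d\omega,\qquad
T_c\phi=\frac1w\int W\,\phi(c\bxi+s\bxi_1)\,d^3\xi_1 .
\end{equation}
The map $(\bxi,\bxi_1)\mapsto(c\bxi+s\bxi_1,\,s\bxi-c\bxi_1)$ is an orthogonal involution. Thus $T_c$ is a symmetric contraction of $L^2(w)$. Moreover, by (\ref{w}), we can write $\bxi_1=(1-\eps y)^{1/2}{\bf U}$, where ${\bf U}$ has a density proportional to $(1-\eps U^2)^{\alpha-3/2}$, independent of $\bxi$.

Consider first $q<1$. Odd powers of ${\bf U}$ average to zero, so $T_c$ maps polynomials to polynomials without raising the degree. Being symmetric, it has as eigenfunctions the orthogonal polynomials $H_lR_j(\eps y)$, $j=0,1,\dots$, where
\begin{equation}\label{R}
R_j(x)={}_2F_1(-j,\,j+\rho;\,\alpha+1;\,1-x),\qquad \rho=\alpha+l+\tfrac32 .
\end{equation}
These are Jacobi polynomials normalized by $R_j(1)=1$. At $\eps y=1$ the velocity $\bxi_1$ vanishes and $T_c\phi(\bxi)=\phi(c\bxi)$. The eigenvalue is therefore
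\begin{equation}\label{mdisc}
m_{jl}(c)=c^lR_j(c^2).
\end{equation}
This way of diagonalizing $T_c$ on a ball is due to Carlen, Geronimo and Loss \cite{CGL}, who needed it for the Kac model. Substituting into (\ref{red}), we find $L\phi=\lambda_{jl}\,w\phi$, with
\begin{equation}\label{lam}
\lambda_{jl}=n\int b\,[1-m_{jl}(c)P_l(c)-m_{jl}(s)P_l(s)]\,d\omega .
\end{equation}
In particular,
\begin{equation}\label{low}
\lambda_{01}=0,\qquad \lambda_{11}=\frac{2\nu}{3}\,\frac{\alpha+7/2}{\alpha+1},\qquad \lambda_{02}=\nu .
\end{equation}
For $q\to1$ one has $m_{jl}\to c^{2j+l}$, and (\ref{lam}) becomes the spectrum of Wang Chang and Uhlenbeck \cite{WCU}.

Consider next $q>1$. Only the polynomials with $2j+\rho<0$ belong to $L^2(w)$. For them (\ref{mdisc}) still holds, since $\eps y=1$ may be substituted in an identity between polynomials. The rest of the spectrum is continuous. To find it, put $\bze=|\eps|^{1/2}\bxi$, $x=\zeta^2$, and
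\begin{equation}
D=(\delta_{ik}+\zeta_i\zeta_k)\partial_i\partial_k+(2\alpha+4)\zeta_i\partial_i .
\end{equation}
This operator is symmetric with weight $w$. On $H_lu(x)$ it reduces to the hypergeometric operator, and its regular eigenfunctions are $H_lu_j$, with
\begin{equation}\label{uj}
u_j(x)={}_2F_1(-j,\,j+\rho;\,l+\tfrac32;\,-x).
\end{equation}
We use the expansion theorem for Jacobi functions \cite{Koo}. In the space with weight $x^{l+1/2}(1+x)^\alpha$, it states that the above polynomials, together with the $u_j$ for $j=-\rho/2+i\kappa$, $\kappa>0$, form a complete orthogonal system. The Plancherel measure of the continuous part is
\begin{equation}\label{Planch}
\frac{d\kappa}{2\pi}\left|\frac{\Gamma(\rho/2+i\kappa)\,\Gamma(\rho/2-\alpha+i\kappa)}
{\Gamma(l+3/2)\,\Gamma(2i\kappa)}\right|^2 .
\end{equation}
At large $\zeta$, the function $H_lu_j$ is a combination of the powers $\zeta^z$ and $\zeta^{\bar z}$, both with nonzero coefficients, where $z=l+2j=-\alpha-3/2+2i\kappa$.

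The expression for $D$, written in the six variables $(\bze,\bze_1)$, is symmetric with weight $W$ and invariant under rotations. It reduces to $D$ on functions of $\bze$ alone. For $\phi=H_lu_j$ and a test function $\chi(\bze)$ of compact support, Green's formula in six dimensions therefore gives
\begin{equation}
\int w\,\chi\,T_cD\phi\,d^3\zeta=\int w\,(D\chi)\,T_c\phi\,d^3\zeta .
\end{equation}
The boundary terms at radius $r$ are $O(r^{\alpha-3/2})$ and vanish in the limit. So $T_c\phi$ is a regular solution of the same radial equation, and hence a multiple of $\phi$.

The factor is read off at $\zeta\to\infty$. Dominated convergence applies because $0<{\rm Re}\,z<-2\alpha$, and it gives
\begin{equation}\label{mcont}
m_{jl}(c)=\frac{\int V^{l+2j}P_l(\hat{\bf V}\cdot{\bf e})\,(1+U^2)^{\alpha-3/2}\,d^3U}
{\int(1+U^2)^{\alpha-3/2}\,d^3U},\qquad {\bf V}=c\,{\bf e}+s\,{\bf U},
\end{equation}
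where ${\bf e}$ is any unit vector. By symmetry, $T_c$ acts on the Jacobi transform as multiplication by $m_{jl}(c)$. Thus (\ref{lam}) describes the continuous spectrum as well.

\subsection{Exact coefficients for Maxwell molecules}

Let $x=|\eps|y$, with upper signs referring to $q<1$, and define
\begin{equation}
Z_p=\int x^{5/2}(1\mp x)^p\,dx,\qquad S(x)=(1\mp x)^{-h}.
\end{equation}
Thus $Z_p$ is the beta function ${\rm B}(7/2,p+1)$ for $q<1$ and ${\rm B}(7/2,-p-7/2)$ for $q>1$. According to (\ref{w}), the function to be expanded is $\mu\phi_a/w=\phi_aS/(1+h\eps)$.

Let $M_p$ be the spectral measure of $S$ for $l=2$. It assigns to each $j$ the squared overlap of $S$ with the normalized eigenfunction, in the weight $x^{5/2}(1\mp x)^\alpha$. Here $\rho=\alpha+7/2$. For the polynomials we use the Rodrigues formula
\begin{equation}
x^{5/2}(1-x)^\alpha R_j(x)=\frac{(-1)^j}{(\alpha+1)_j}\frac{d^j}{dx^j}\left[x^{j+5/2}(1-x)^{j+\alpha}\right],
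\end{equation}
with $x\to-x$ if $q>1$. Integrating by parts $j$ times, we get
\begin{equation}
(S,R_j)=\frac{Z_p\,(h)_j(7/2)_j}{(\alpha+1)_j(p+9/2)_j},\qquad
(R_j,R_j)=\frac{Z_\alpha\,\rho\,j!\,(7/2)_j}{(2j+\rho)(\rho)_j(\alpha+1)_j}.
\end{equation}
The point masses are therefore
\begin{equation}\label{Md}
M_p(\{j\})=\frac{Z_p^2}{Z_\alpha}\,\frac{2j+\rho}{\rho}\,
\frac{(\rho)_j\,(7/2)_j\,(h)_j^2}{j!\,(\alpha+1)_j\,(p+9/2)_j^2}.
\end{equation}
They occur at all $j\ge0$ if $q<1$, and at the $j$ with $2j+\rho<0$ if $q>1$.

On the continuous spectrum, formula 7.512.10 of Ref.~\cite{GR} gives
\begin{equation}
(S,u_j)=\frac{\Gamma(7/2)\,|\Gamma(h-\rho/2+i\kappa)|^2}{\Gamma(-p)\,\Gamma(h)},
\end{equation}
and with (\ref{Planch}) we find
\begin{equation}\label{Mc}
dM_p=\frac{d\kappa}{2\pi}\left|\frac{\Gamma(h-\rho/2+i\kappa)^2\,\Gamma(\rho/2+i\kappa)\,\Gamma(\rho/2-\alpha+i\kappa)}
{\Gamma(-p)\,\Gamma(h)\,\Gamma(2i\kappa)}\right|^2 .
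\end{equation}
As a check, the total mass must be $(S,S)=Z_{p-h}$. For $q<1$ this is Dougall's ${}_5F_4$ sum, and for $q>1$ without point masses it is Wilson's integral \cite{AAR}.

The heat flux involves $l=1$, but it reduces to the same measure. Indeed,
\begin{equation}
x^{3/2}(1\mp x)^p\Big(y-\frac5{2t_5}\Big)=-\frac1{t_5}\frac{d}{dx}\left[x^{5/2}(1\mp x)^{p+1}\right].
\end{equation}
After one integration by parts, the overlap of the source with an $l=1$ eigenfunction becomes $1/t_5$ times the overlap of $S$ with its derivative, in the weight $x^{5/2}(1\mp x)^{\alpha+1}$. In particular, the momentum mode drops out.

The derivative of the eigenfunction of index $j+1$ is the $l=2$ eigenfunction of index $j$, with $p$ replaced by $p+1$. Differentiation multiplies the squared norm by $|(j+1)(j+\alpha+7/2)|$. For polynomials this follows from the hypergeometric equation, and for the continuum from (\ref{uj}) and (\ref{Planch}). If $q>1$, the source is square integrable and the boundary term vanishes when $p+9/2<h$. We shall see that $K_q$ is infinite otherwise.

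The angular integrals are $2\pi/3$ for $\xi_x^2$ and $2\pi/15$ for $\xi_x^2\xi_y^2$, and (\ref{N}) gives $(2\pi/15)\,\mu(0)\,|\eps|^{-7/2}Z_p=1/(4t_5)$. Maximizing (\ref{var}) mode by mode, we arrive at
\begin{equation}\label{Kex}
K_q=\frac{5nk_B^2T}{2m}\,\frac{|\eps|}{t_5^2(1+h\eps)Z_p}
\int\frac{|(j+1)(j+\alpha+7/2)|}{\lambda_{j+1,1}}\,dM_{p+1}(j),
\end{equation}
\begin{equation}\label{etaex}
\eta_q=\frac{nk_BT}{t_5(1+h\eps)Z_p}\int\frac{dM_p(j)}{\lambda_{j2}} .
\end{equation}
In $M_{p+1}$, the parameters $\alpha$ and $\rho$ are also raised by one. The maximization is legitimate for $q<1$ because polynomials are dense in $C^2$ on the ball, where $Q$ is continuous. For $q>1$ it is legitimate because $Q$ is bounded on $L^2(w)$.

These are the exact coefficients for the whole family (\ref{family}). Each is a series for $q<1$, and a finite sum plus an integral for $q>1$. For the marginal closure only $j=0$ survives, and (\ref{low}) gives
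\begin{equation}\label{closed}
K_q=\frac{30\,nk_B^2T}{m\nu\,(7-5q)^2(9-7q)}\quad(q<9/7),\qquad
\eta_q=\frac{2\,nk_BT}{\nu\,(7-5q)} .
\end{equation}
At $q=1$ we recover Maxwell's values $K_1=15nk_B^2T/(4m\nu)$ and $\eta_1=nk_BT/\nu$. Comparison with (\ref{BGK}) shows that two different relaxation times are needed, $\tau_K=3/[(7-5q)\nu]$ and $\tau_\eta=1/\nu$, and that their ratio depends on $q$.

\subsection{General cross sections}

We now allow any kernel $\cB$ and any closure, with $W=0$ for $\eps E>1$. Let $W_0$ be the weight of the marginal closure. Conservation of momentum and energy gives
\begin{equation}
\Delta\phi_K=({\bf G}\cdot{\bf g})g_x-({\bf G}\cdot{\bf g}')g_x',\qquad
\Delta\phi_\eta=\tfrac12(g_xg_y-g_x'g_y').
\end{equation}
The azimuthal average of the traceless part of $g_i'g_k'$ is $P_2(\cos\theta)$ times that of $g_ig_k$. Hence
\begin{equation}\label{ang}
\frac n\nu\int\cB\,\Delta\phi_K\,d\omega=2({\bf G}\cdot{\bf g})g_x-\tfrac23G_xg^2,\qquad
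\frac n\nu\int\cB\,\Delta\phi_\eta\,d\omega=g_xg_y .
\end{equation}
Averaged over the direction of $\bxi_1$, the right sides become $\frac23\xi_x(y-\frac53y_1)$ and $\xi_x\xi_y$. With weight $W_0$, the mean of $y_1$ at fixed $\bxi$ is $\frac32(1-\eps y)$. The integrals of (\ref{ang}) against $W_0\,d^3\xi_1$ are therefore $r_a\mu\phi_a$, with $r_K=2t_5/3$ and $r_\eta=1$. The usual symmetrization then yields, for every test function,
\begin{equation}\label{flux}
r_a\int\mu\phi_a\phi\,d^3\xi=\frac n4\int\frac{\cB}{\nu}\,W_0\,\Delta\phi_a\,\Delta\phi\;d\omega\,d^3\xi\,d^3\xi_1 .
\end{equation}

Define the effective collision frequency $\Omega=\nu(g)W/W_0$. Applying the Schwarz inequality to (\ref{flux}) and using (\ref{var}), we find
\begin{equation}\label{up}
I_a\le\frac{n}{4r_a^2}\int\frac{\cB}{\nu}\,\frac{W_0(\Delta\phi_a)^2}{\Omega}\,d\omega\,d^3\xi\,d^3\xi_1 .
\end{equation}
This is a complementary variational bound of the general kind studied in Ref.~\cite{JSW}.

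In the other direction, a multiple of $\phi_a$ as trial function gives $I_a\ge N_a^2/Q(\phi_a)$. For $q>1$ this polynomial must first be cut off at a large radius. Now $|\Delta\phi|$ is at most a constant times $g^2\sin\theta$ times the largest second derivative of $\phi$ in the ball $y\le E$. So the cutoff can be removed if $\nu Wg^4(1+E)$ is integrable in the case of $K$, or $\nu Wg^4$ in the case of $\eta$. We assume this for the lower bound. For the power laws below it is equivalent to $Q(\phi_a)<\infty$.

Put $X=g^2/2$ and $Y=2G^2$, so that $E=X+Y$. After integration over all directions, the measure $(\cB/\nu)W_0(\Delta\phi_a)^2$ is proportional to
\begin{equation}\label{meas}
X^{5/2}\,Y^{n_a-4}\,(1-\eps E)^{p-3/2}\,dX\,dY,\qquad n_K=\tfrac{11}2,\quad n_\eta=\tfrac92 .
\end{equation}
Let $\langle\cdot\rangle_a$ denote the normalized average, which for $K$ requires $q<9/7$. Since the right side of (\ref{flux}) equals $r_aN_a$ at $\phi=\phi_a$, the two inequalities become
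\begin{equation}\label{bounds}
\frac1{\langle\Omega\rangle_K}\le\frac{4m\,t_5^2t_7}{15nk_B^2T}\,K_q\le\Big\langle\frac1\Omega\Big\rangle_K,\qquad
\frac1{\langle\Omega\rangle_\eta}\le\frac{t_5}{nk_BT}\,\eta_q\le\Big\langle\frac1\Omega\Big\rangle_\eta .
\end{equation}
The lower bounds are the first Chapman--Cowling approximations. When $\Omega$ is constant the bounds coincide. This proves (\ref{closed}) a second time, now without an angular cutoff.

Let us apply (\ref{bounds}) to the family (\ref{family}) and to the kernels
\begin{equation}\label{power}
\cB=g^\gamma b(\theta),\qquad 0\le\gamma\le1,
\end{equation}
for which $\nu=\nu_*X^{\gamma/2}$. Hard spheres of diameter $d$ have $\gamma=1$ and $\nu_*=\pi nd^2(k_BT/m)^{1/2}$. For $q<1$, Eq.~(\ref{w}) gives $W/W_0=(1-\eps E)^h(p+2)_h/(p-1/2)_h$, and the averages are Dirichlet integrals. For $\sigma=\pm1$ they equal, when convergent,
\begin{equation}\label{Dir}
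\langle\Omega^\sigma\rangle_a=\left[\frac{\nu_*\,(p+2)_h}{|\eps|^{\gamma/2}\,(p-1/2)_h}\right]^\sigma
\frac{(7/2)_{\sigma\gamma/2}\,(p-1/2)_{\sigma h}}{(p+n_a)_{\sigma(h+\gamma/2)}} .
\end{equation}
For $q>1$, each symbol $(z)_\delta$ containing $p$ is replaced by $\Gamma(1-z)/\Gamma(1-z-\delta)$. For hard spheres at $q=1$, the lower bound reduces to the familiar $\eta=(5/16d^2)(mk_BT/\pi)^{1/2}$.

We can also decide exactly when the coefficients are finite. Take $b$ integrable in (\ref{power}), and let $w_\gamma=n\int\cB W\,d\omega\,d^3\xi_1$. Bounding $(\Delta\phi)^2$ by four times the sum of the four squares gives $Q(\phi)\le4\int w_\gamma\phi^2\,d^3\xi$. Therefore
\begin{equation}\label{nec}
I_a\ge\frac14\int\frac{\mu^2\phi_a^2}{w_\gamma}\,d^3\xi .
\end{equation}

For $q>1$ we have $w_\gamma=O(y^{\alpha+\gamma/2})$, so (\ref{nec}) makes $I_K$ infinite unless
\begin{equation}\label{thr}
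p+\tfrac92<h+\tfrac\gamma2 .
\end{equation}
By (\ref{meas}), the upper bound (\ref{up}) for $I_K$ converges under this same condition. For $I_\eta$ the number $9/2$ is replaced by $7/2$, and the condition always holds.

For $q<1$ we use the spectrum (\ref{lam}) with $l=1,2$. Apart from $\lambda_{01}$, every eigenvalue is positive, since a polynomial with $\Delta\phi=0$ on a set of positive measure is a collision invariant. Also $|m_{jl}|\le1$, and $R_j(c^2)\to0$ for $0<c<1$ by Darboux's asymptotic formula \cite{Sze}. Hence $\lambda_{jl}\to n\int b\,d\omega$ as $j\to\infty$. The Maxwellian form is thus at least $\lambda_*\int w\phi^2d^3\xi$, with $\lambda_*>0$, for $\phi$ in these sectors and orthogonal to $\bxi$.

Collisions with $g<\delta$ occur only where $\eps y\le1/2+O(\delta)$. Their share of $w$ therefore tends to zero uniformly as $\delta\to0$. Estimating their contribution as in (\ref{nec}) and discarding them, we obtain for the kernel (\ref{power})
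\begin{equation}
Q(\phi)\ge\delta^\gamma\,[\lambda_*-o(1)]\int w\phi^2\,d^3\xi .
\end{equation}
With $\delta$ small and fixed, $I_a$ is at most a constant times $\int\mu^2\phi_a^2\,w^{-1}d^3\xi$. Near the edge of the ball this integrand behaves as $(1-\eps y)^{p-h}$, which is integrable because $p-h>-1$. If instead $h=3/2$ and $0<q\le1/3$, the same power makes (\ref{nec}) diverge.

To summarize, with the $q$-product both coefficients are finite precisely for $1/3<q<7/5$, for every kernel (\ref{power}) with integrable $b$. In particular, $K_q$ has no pole at $q=9/7$. With the marginal closure $\eta_q$ is finite on that interval, while $K_q$ is finite there if and only if $q<(9-\gamma)/(7-\gamma)$. For hard spheres this threshold is $4/3$.

\subsection{Eucken's ratio}

The quantity measured in the laboratory is the conductivity divided by $c_v\eta$, where $c_v=3k_B/2m$. We identify the laboratory temperature with that of a gas thermometer, $P/nk_B=T/t_5$. The conductivity referred to it is $t_5K_q$, so Eucken's ratio is
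\begin{equation}
\cE=\frac{2m\,t_5K_q}{3k_B\eta_q}.
\end{equation}
In Ref.~\cite{BSL}, the measured range from $1.3$ to $2.5$ was assigned to $\Lambda=mK_q/(k_B\eta_q)$ instead. At $q=1$ the two ratios differ by a factor $3/2$. A monatomic gas has $\cE\simeq5/2$ and $\Lambda\simeq15/4$, whereas the BGK model gives $\Lambda=5/2$. In addition, values of $\cE$ well below $5/2$ belong to molecules with internal energy \cite{CC}. The interval $0.74\le q\le1$ therefore does not follow from those data.

For the noble gases near room temperature, direct measurements agree with the classical value, which is slightly above $5/2$, to a few parts per thousand \cite{Gui,Ass}. We adopt the more generous tolerance
\begin{equation}\label{tol}
0.99\le\tfrac25\,\cE\le1.01 .
\end{equation}
For Maxwell molecules with the marginal closure, (\ref{closed}) gives exactly
\begin{equation}\label{Eu}
\cE=\frac5{9-7q},
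\end{equation}
and (\ref{tol}) requires $|q-1|<0.003$. This expression happens to coincide with the BGK formula for $\Lambda$, although it describes a different quantity. The exact value of $\Lambda$ is $15/[(7-5q)(9-7q)]$.

For the other cases, let $D_a=\langle\Omega\rangle_a\langle1/\Omega\rangle_a$. Equation (\ref{Dir}) gives $\langle\Omega\rangle_\eta/\langle\Omega\rangle_K=t_{7+\gamma+2h}/t_7$. Whenever the averages converge, (\ref{bounds}) then implies
\begin{equation}\label{Eb}
\frac1{D_\eta}\,\frac{t_{7+\gamma+2h}}{t_7^2}\le\frac25\,\cE\le D_K\,\frac{t_{7+\gamma+2h}}{t_7^2}.
\end{equation}
For $\gamma=0$ one has $D_a=1+O(\eps^2)$. Maxwell molecules with the $q$-product thus have $\cE=\frac52[1+2(q-1)+O(\eps^2)]$, which near $q=1$ corresponds to a window of about $\pm0.005$.

For the marginal closure we can cover all $0\le\gamma\le1$ at once. Let $J(z,\delta)=\Gamma(z+\delta)\Gamma(z-\delta)/\Gamma(z)^2$. By the logarithmic convexity of $\Gamma$, this function is at least one and increases with $\delta$. The same convexity gives $J(z,\frac12)\le z/(z-\frac12)$, and direct evaluation gives $J(\frac72,\frac12)<1.087$.

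If $q<1$, then $D_K=J(\frac72,\frac\gamma2)/J(p+\frac{11}2,\frac\gamma2)<1.087$. Hence $\frac25\cE<1.087\,t_8/t_7^2$. The right side decreases with $\eps$ and is already below $0.98$ at $\eps=0.04$.

If $1<q\le1.2$, then $D_\eta=J(\frac72,\frac\gamma2)\,J(t_5/|\eps|,\frac\gamma2)<1.087\,t_5/t_6$. Since $t_6t_8=t_7^2-\eps^2/4$, we get
\begin{equation}
\frac25\,\cE>\frac{1-\eps^2/(4t_7^2)}{1.087\,t_5}.
\end{equation}
The right side exceeds $0.994/(1.087\times0.9)>1.01$ for $1.04\le q\le1.1$, and $0.88/(1.087\times0.75)>1.07$ for $1.1\le q\le1.2$.

Within $1/3<q\le1.2$, the data (\ref{tol}) therefore require $|q-1|<0.04$ for every kernel (\ref{power}), including hard spheres.

\section{Conclusion}

We have obtained the thermal conductivity and viscosity of a nonextensive gas from the complete linearized collision integral. The results are exact for Maxwell molecules, and they take the form of two-sided bounds for other interactions. With the marginal closure, noble gas data confine $q$ to an interval of width $0.006$ for Maxwell molecules. For all power-law kernels up to hard spheres, and $q\le1.2$, the width is $0.08$. The interval proposed in Ref.~\cite{BSL} had width $0.26$.

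Our results may be compared with earlier work as follows. The formulas (\ref{BGK}) survive for the marginal closure and Maxwell molecules, provided each has its own relaxation time. They do not describe the $q$-product, whose conductivity stays finite beyond $q=9/7$. The pressure gradient in (\ref{coef}) was found by Boghosian \cite{Bog} and by Potiguar and Costa \cite{PC}, with other averaging prescriptions, and by Shim \cite{Shim} in a thirteen-moment theory. Our ratio of the pressure and temperature terms agrees with Shim's, and (\ref{CE}) shows that it is independent of the cross section and the closure. Bir\'o and Moln\'ar \cite{BM1,BM2} studied the relativistic $q$-product with a relaxation time and with a truncated expansion. Oliveira and Galv\~ao \cite{OG} used Jacobi polynomials in a numerical treatment of a nonextensive Landau operator. In the present problem these polynomials are exact eigenfunctions.

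The particular function displayed in Ref.~\cite{LSP01} is, in our convention, $F(z)\propto(1-\eps z)^{-1/\eps}$, and it does not lead to finite coefficients. For $q>1$ it vanishes at large energies. Fast particles then never collide, and (\ref{nec}) gives $I_a=\infty$. For $q<1$ it is strictly increasing, so a stationary state would need $\psi$ to be a collision invariant in the whole velocity space, which fails beyond the cutoff of $f_0$. The freedom in $F$ pointed out in that reference is thus needed for a transport theory.

Some limitations remain. The coefficients are those of the first Chapman--Enskog order, and we have not proved the hydrodynamic limit of the nonlinear equation. The restrictions on $q$ depend on the stated closure, kernel and temperature, and they concern dilute noble gases only. Coulomb collisions and the electric conductivity have not been treated. The upper bound (\ref{up}) requires no angular cutoff, which makes it a possible starting point for the plasma case.

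\begin{thebibliography}{99}
\bibitem{T88} C. Tsallis, J. Stat. Phys. {\bf 52}, 479 (1988).
\bibitem{SPL98} R. Silva, A. R. Plastino and J. A. S. Lima, Phys. Lett. A {\bf 249}, 401 (1998).
\bibitem{LSP01} J. A. S. Lima, R. Silva and A. R. Plastino, Phys. Rev. Lett. {\bf 86}, 2938 (2001). The index $q^*=2-q$ of that paper is our $q$.
\bibitem{BSL} J. R. Bezerra, R. Silva and J. A. S. Lima, Physica A {\bf 322}, 256 (2003), cond-mat/0201541.
\bibitem{BM1} T. S. Bir\'o and E. Moln\'ar, Phys. Rev. C {\bf 85}, 024905 (2012), arXiv:1109.2482.
\bibitem{BM2} T. S. Bir\'o and E. Moln\'ar, Eur. Phys. J. A {\bf 48}, 172 (2012), arXiv:1205.6079.
\bibitem{OG} D. S. de Oliveira and R. M. O. Galv\~ao, arXiv:1806.01247.
\bibitem{WD} Y. Wang and J. Du, arXiv:1906.05097.
\bibitem{Shim} J. W. Shim, arXiv:2602.21245.
\bibitem{Our} K. Ourabah, arXiv:2605.16149.
\bibitem{Lav} A. Lavagno, Phys. Lett. A {\bf 301}, 13 (2002).
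\bibitem{LM} G. Livadiotis and D. J. McComas, Astrophys. J. {\bf 741}, 88 (2011).
\bibitem{CC} S. Chapman and T. G. Cowling, {\it The Mathematical Theory of Non-Uniform Gases}, 3rd ed. (Cambridge University Press, Cambridge, 1970).
\bibitem{JSW} H. H. Jensen, H. Smith and J. W. Wilkins, Phys. Rev. {\bf 185}, 323 (1969).
\bibitem{Bob} A. V. Bobylev, Sov. Sci. Rev. C Math. Phys. {\bf 7}, 111 (1988).
\bibitem{CGL} E. A. Carlen, J. S. Geronimo and M. Loss, SIAM J. Math. Anal. {\bf 40}, 327 (2008), arXiv:0705.3729; see also arXiv:0805.1046.
\bibitem{WCU} C. S. Wang Chang and G. E. Uhlenbeck, in {\it Studies in Statistical Mechanics}, Vol. V (North-Holland, Amsterdam, 1970).
\bibitem{Koo} T. H. Koornwinder, in {\it Special Functions: Group Theoretical Aspects and Applications}, edited by R. A. Askey, T. H. Koornwinder and W. Schempp (Reidel, Dordrecht, 1984), p. 1, Sec. 2. The link between this transform and Wilson's weight is also due to Koornwinder, Lecture Notes in Math. {\bf 1171}, 174 (1985).
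\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, {\it Table of Integrals, Series, and Products}, 7th ed. (Academic Press, Amsterdam, 2007).
\bibitem{AAR} G. E. Andrews, R. Askey and R. Roy, {\it Special Functions} (Cambridge University Press, Cambridge, 1999), Chap. 3.
\bibitem{Sze} G. Szeg\H{o}, {\it Orthogonal Polynomials}, 4th ed. (American Mathematical Society, Providence, 1975), Theorem 8.21.8.
\bibitem{Gui} L. A. Guildner, J. Res. Natl. Bur. Stand. {\bf 79A}, 407 (1975).
\bibitem{Ass} M. J. Assael, {\it Accurate Measurements of the Thermal Conductivity of Gases}, Ph.D. thesis, Imperial College, London (1980).
\bibitem{Bog} B. M. Boghosian, Braz. J. Phys. {\bf 29}, 91 (1999).
\bibitem{PC} F. Q. Potiguar and U. M. S. Costa, cond-mat/0104379.
\end{thebibliography}

\end{document}
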